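\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\rg}{{\rm RG}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb F_p}
\newcommand{\SL}{{\rm SL}_3(\mathbb Z)}
\newcommand{\St}{{\rm St}_4(R)}

\begin{document}

\title{Rank gradient and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct groups with Kazhdan's property (T), infinite profinite
completion, and positive rank gradient. They can be chosen torsion or
finitely presented, but they are not residually finite. We also construct,
for every prime $p$, a residually finite $p$-group with property (T) whose
mod $p$ homology grows linearly along a chain of normal subgroups. Its
subgroup growth is exponential.
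\end{abstract}

\noindent\textbf{Keywords.} Rank gradient, property (T), torsion group,
homology growth, subgroup growth, expander code.

\smallskip

\noindent\textbf{Mathematics Subject Classification.} 20F69, 22D55, 20E07,
20F50, 94B05.

\section{Introduction}

The purpose of this paper is to show that property (T) does not prevent the
rank of finite index subgroups from growing linearly with the index.
Non-amenable residually finite torsion groups were first obtained by
Ershov \cite{E08}, whose examples have property (T). Osin \cite{Os} then
obtained examples with positive rank gradient. We combine these two features
by using expander codes as modules over Kazhdan groups.

We write $d(H)$ for the least size of a generating set of a group $H$ and
put $d_p(H)=\dim H_1(H;\F)$, so that $d_p(H)\le d(H)$. Following
Lackenby \cite{L05}, the {\it rank gradient} of a finitely generated group
$G$ is
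$$
\rg(G)=\inf_{[G:H]<\infty}\frac{d(H)-1}{[G:H]} .
$$
This invariant is of interest only when the profinite completion of $G$ is
infinite.

There are several reasons to expect sublinear growth of rank in an infinite
Kazhdan group. Its finite index subgroups have finite abelianizations and do
not split. Its first $L^2$-Betti number is zero \cite{BV}, whereas the
torsion groups built by the method of \cite{Os} can have positive first
$L^2$-Betti number \cite{LO}. Its cost is $1$ by a theorem of Hutchcroft and
Pete \cite{HP}, and cost is closely tied to rank gradient \cite{AN}. For
lattices in simple Lie groups of higher rank, sublinear growth was proved in
\cite{FMW}. Nevertheless, the following is true.

\begin{thm}\label{main}
For every $\e>0$, there is a finitely generated torsion group $G$ with
property (T) and infinite profinite completion such that
$$\rg(G)\ge(1-\e)\,d(G).$$
\end{thm}

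Since $\rg(G)<d(G)$ for every nontrivial $G$, this is close to the largest
possible value. Finitely presented examples exist as well.

\begin{thm}\label{fp}
There is a finitely presented group with property (T) and positive rank
gradient whose profinite completion is isomorphic to that of $\SL$.
\end{thm}

The next corollary, and nothing else in this paper, depends on the recently
announced hyperbolic group that is not residually finite \cite{OAI1}.

\begin{cor}\label{hyp}
There is a hyperbolic group with property (T), infinite profinite completion,
and positive rank gradient.
\end{cor}

In the residually finite setting we obtain linear growth along a chain, and
this growth is visible in homology.

\begin{thm}\label{rf}
For every prime $p$ and every $\e>0$, there is a finitely generated
residually finite $p$-group $G$ with property (T) and a chain
$G=G_0>G_1>\ldots$ of normal subgroups such that $[G:G_n]=p^n$ and
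$$d_p(G_n)\ge(1-\e)\,d(G)\,[G:G_n]\quad\text{for all } n.$$
\end{thm}

Let $s_m(G)$ be the number of subgroups of index at most $m$ in $G$. The
fastest subgroup growth of a Kazhdan group known to us comes from
Golod--Shafarevich groups: by Jaikin-Zapirain's appendix to \cite{E11}, one
can have $s_m(G)\ge 2^{m^\beta}$ for some $\beta>0$ and infinitely many $m$.

\begin{cor}\label{growth}
The group $G$ in Theorem \ref{rf} can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] There are $1<a<b$ such that $a^m\le s_m(G)\le b^m$ for all large
$m$.
\item[(b)] For every function $\omega\colon\mathbb N\to(0,\infty)$ tending to
infinity, $G$ has a chain of finite index normal subgroups $H_n$ with trivial
intersection such that $d_p(H_n)\ge [G:H_n]/\omega([G:H_n])$ for all $n$.
\end{enumerate}
\end{cor}

By (b), no sublinear upper bound on the growth of rank holds for all
residually finite Kazhdan groups, even along normal chains with trivial
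intersection.

Lackenby \cite{L09} proved a dichotomy for a finitely presented group whose
mod $p$ homology grows linearly along a chain of finite index subgroups, each
normal of $p$-power index in the previous one. Either the group is large, or
it has property $(\tau)$ with respect to the chain. He also extracted good
codes from such chains. Our construction runs in the opposite direction and
realizes the second alternative in its strongest form.

\begin{cor}\label{lack}
For every prime $p$, there is a finitely presented group $\Gamma$ with
property (T) and a chain of finite index normal subgroups
$\Gamma_1>\Gamma_2>\ldots$ such that every $\Gamma_1/\Gamma_n$ is a $p$-group
and $\inf_n d_p(\Gamma_n)/[\Gamma:\Gamma_n]>0$.
\end{cor}

As a by-product, we get a short new proof of Ershov's theorem on Kazhdan
torsion groups (Corollary \ref{ersh}).

These results fall short of the strongest statement one could hope for. The
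groups in Theorems \ref{main} and \ref{fp} are not residually finite, and the
chain in Theorem \ref{rf} has nontrivial intersection. This cannot be
repaired within our construction, since a finitely generated residually
finite group with an infinite amenable normal subgroup has zero rank gradient
\cite{AJN}. Without residual finiteness, positive rank gradient does not even
imply non-amenability, so the point of our theorems is its compatibility with
property (T). We do not solve the following problem.

\begin{prob}
Is there an infinite residually finite group with property (T) and positive
rank gradient?
\end{prob}

For a residually finite group of fixed price one the rank gradient vanishes
\cite{AN}, but a group without fixed price has now been announced
\cite{OAI2}.

Our codes are those of Tanner \cite{T} and Sipser--Spielman \cite{SS}, in the
bipartite form used by Z\'emor \cite{Z}. The proof of property (T) is an
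operator version of the usual estimate of their minimal distance. It is
guided by the description of relative property (T) for semidirect products in
terms of measures on the dual group \cite{CT}. The idea of imposing infinitely
many torsion relations of summable cost, used for Theorem \ref{main}, is taken
from \cite{Os}.

\section{Preliminaries}

Throughout, $p$ is a prime and modules are left modules unless stated
otherwise. Let $K$ be a group and $M$ an $\F[K]$-module. We denote by
$d_K(M)$ the least number of generators of $M$. We denote by $I_KM$ the span
of the elements $gx-x$, where $g\in K$ and $x\in M$, and put $M_K=M/I_KM$.
For a finite subgroup $C\le K$, let $\sigma_C=\sum_{c\in C}c\in\F[K]$.

We use standard facts about property (T) from \cite{BHV}. It implies finite
generation. It passes to quotients, finite index subgroups, and extensions,
and it holds for $\SL$.

\begin{lem}\label{gap}
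Let $L$ be an infinite group with property (T) and let $\lambda>0$. For
arbitrarily large $D$ there are $s_1,\ldots,s_D\in L$, not necessarily
distinct, such that every unitary representation $\pi$ of $L$ satisfies
$$\Big\|\frac1D\sum_{i=1}^D\pi(s_i)-E\Big\|\le\lambda,$$
where $E$ is the orthogonal projection onto the $L$-invariant vectors.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set containing $1$, and let
$T_0$ be the average of $\pi$ over $\Sigma$. By property (T), there is
$\theta<1$ independent of $\pi$ such that $\|T_0-E\|\le\theta$. Hence
$\|T_0^n-E\|\le\theta^n$. It remains to list the $|\Sigma|^n$ products of $n$
elements of $\Sigma$ for large $n$.
\end{proof}

The next lemma is a weak form of the Gilbert--Varshamov bound.

\begin{lem}\label{GV}
For every $\gamma\in(0,1)$ there is $\delta\in(0,1)$ with the following
property. For all large $D$, there is a $k\times D$ matrix $(h_{ji})$ over
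$\F$ with $k\le\gamma D/2$ such that every nonzero vector in its kernel has at
least $\delta D$ nonzero coordinates.
\end{lem}

\begin{proof}
If $\delta$ is small enough and $D$ is large, then at most $p^{\gamma D/4}$
vectors in $\F^D$ have fewer than $\delta D$ nonzero coordinates. Let
$k=\lfloor\gamma D/2\rfloor$. A uniformly random $k\times D$ matrix
annihilates a given nonzero vector with probability $p^{-k}$, and
$p^{\gamma D/4-k}<1$ for large $D$.
\end{proof}

\begin{lem}\label{semi}
Let $M$ be an $\F[K]$-module and $N$ a finite index subgroup of $K$. Then
$$
d(M\rtimes K)\ge d_K(M),\qquad d_p(M\rtimes K)\ge\dim M_K,\qquad
\dim M_N\le[K:N]\,d_K(M).
$$
\end{lem}

\begin{proof}
Suppose that the pairs $(x_j,g_j)$ generate $M\rtimes K$, and let $M'$ be the
submodule generated by the $x_j$. The subgroup $M'\rtimes K$ contains all
these pairs, so $M'=M$. The second inequality holds because $M\rtimes K$ maps
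onto $M_K$. The third follows from $d_N(M)\le[K:N]\,d_K(M)$.
\end{proof}

\begin{lem}\label{count}
Let $C_1,\ldots,C_j$ be finite subgroups of a group $L$, where $j\ge0$. Let
$M$ be the $\F[L]$-module with generators $e_1,\ldots,e_D$, subject to $t$
arbitrary relations and the relations $\sigma_{C_n}e_i=0$ for all $n$ and $i$.
If $N$ is a finite index normal subgroup of $L$ meeting every $C_n$ trivially,
then
$$\dim M_N\ge\Big(D-t-D\sum_{n=1}^j\frac1{|C_n|}\Big)[L:N].$$
\end{lem}

\begin{proof}
Let $Q=L/N$. The space $M_N$ is the quotient of $\F[Q]^D$ by the submodule
generated by the images of the relations. Each relation generates a submodule
of dimension at most $|Q|$. Since $C_n$ embeds in $Q$, the left ideal
$\F[Q]\sigma_{C_n}$ is spanned by the $|Q|/|C_n|$ sums over its left cosets.
\end{proof}

Finally, we state the less elementary results that will be used. The first is
Wilson's strengthening of the Golod--Shafarevich theorem.

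\begin{thm}[\cite{W}]\label{wilson}
Suppose that a group $H$ has a presentation with $n$ generators and $r$
relators, and let $d=d_p(H)\ge2$. If $r-n+d<d^2/4$, then $H$ maps onto an
infinite residually finite $p$-group.
\end{thm}

\begin{thm}[\cite{Zel}]\label{zel}
A finitely generated residually finite group of finite exponent is finite.
\end{thm}

For an associative unital ring $R$, the Steinberg group $\St$ is generated by
elements $x_{ij}(r)$, where $1\le i\ne j\le4$ and $r\in R$. They are subject
to the usual relations between elementary matrices. In particular, $x_{ij}$ is
additive and $[x_{ij}(r),x_{jl}(r')]=x_{il}(rr')$ for distinct $i,j,l$.

\begin{thm}[\cite{EJ,KM}]\label{st}
If $R$ is a finitely presented ring, then $\St$ is finitely presented and has
property (T).
\end{thm}

\begin{lem}\label{ring}
There is a finitely presented $\F$-algebra $R$ that admits a unital
homomorphism to a skew field and such that $\St$ has no nontrivial finite
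quotients.
\end{lem}

\begin{proof}
The Baumslag--Solitar group $H=\langle a,b\mid ba^2b^{-1}=a^3\rangle$ is not
residually finite. Choose $w\ne1$ in $H$ that dies in every finite quotient,
and let $R$ be obtained from $\F[H]$ by adjoining an inverse of $w-1$. The
group algebra of a torsion-free one-relator group embeds in a skew field
\cite{LL}, and this embedding extends to a homomorphism defined on $R$. In a
finite quotient ring of $R$, the element $w-1$ is both zero and invertible.
Thus $R$ has no proper ideal of finite index.

Let $f$ be a homomorphism from $\St$ to a finite group. The set of $r\in R$
such that $f(x_{ij}(r))=1$ for all $i\ne j$ is an additive subgroup of finite
index. By the commutator relations it is a two-sided ideal, so it equals $R$.
Hence $f$ is trivial.
\end{proof}

\section{Kazhdan groups with positive rank gradient}

All the results of the introduction are derived from the next theorem. It
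provides modules with far fewer relations than generators for which the
semidirect product still has property (T).

\begin{thm}\label{main1}
Let $L$ be an infinite group with property (T), let $p$ be a prime, and let
$\gamma\in(0,1)$. For arbitrarily large $D$, there are an $\F[L]$-module $M$
and a group $\Gamma$ such that the following hold.
\begin{enumerate}
\item[(a)] $M$ has a presentation with generators $e_1,\ldots,e_D$ and
$t\le\gamma D$ relations.
\item[(b)] $\Gamma$ is generated by $L$ and elements $a_1,\ldots,a_D$ with
$a_i^p=1$. There is an epimorphism $\Gamma\to M\rtimes L$ that is the identity
on $L$ and sends $a_i$ to $e_i$.
\item[(c)] $\Gamma$ has property (T). If $L$ is finitely presented, then so is
$\Gamma$.
\end{enumerate}
In particular, $M\rtimes L$ has property (T).
\end{thm}

\begin{proof}
Take $\delta$ from Lemma \ref{GV}. Choose $s_1,\ldots,s_D$ by Lemma \ref{gap}
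with $\lambda=\delta/2$ and $D$ large, and then choose the matrix $(h_{ji})$
by Lemma \ref{GV}. Define $M$ by the $t=2k\le\gamma D$ relations
$$
\sum_{i=1}^Dh_{ji}e_i=0,\qquad \sum_{i=1}^Dh_{ji}s_ie_i=0
\qquad(j=1,\ldots,k).
$$
Let $A$ be the elementary abelian $p$-group with generators $a_1,\ldots,a_D$
and relations $\prod_ia_i^{h_{ji}}=1$ for $j=1,\ldots,k$. Let $B$ be a second
copy of $A$, with generators $b_1,\ldots,b_D$. We define $\Gamma$ to be the
quotient of $L\ast A\ast B$ by the relations
\begin{equation}\label{rel}
s_ia_is_i^{-1}=b_i,\qquad [s_iAs_i^{-1},B]=1\qquad(i=1,\ldots,D).
\end{equation}
The assignment $a_i\mapsto e_i$, $b_i\mapsto s_ie_i$ gives the epimorphism in
(b). Since $A$ and $B$ are finite, $\Gamma$ is finitely presented whenever $L$
is. It remains to prove property (T).

Let $\pi$ be a unitary representation of $\Gamma$ without nonzero invariant
vectors. Let $E$ be the projection onto the space $\mathcal H^L$ of
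$L$-invariant vectors, and put $T=\frac1D\sum_i\pi(s_i)$. For a subgroup $C$
of $A$ or $B$, let
$$P_C=1-\frac1{|C|}\sum_{c\in C}\pi(c)$$
be the projection onto the orthogonal complement of the $C$-invariant vectors.
Write $P_i=P_{\langle a_i\rangle}$ and $Q_i=P_{\langle b_i\rangle}$. By
(\ref{rel}), we have $Q_i=\pi(s_i)P_i\pi(s_i)^{-1}$.

Every character of $A$ has the form $a_i\mapsto\exp(2\pi\sqrt{-1}\,c_i/p)$,
where $(c_i)$ is in the kernel of $(h_{ji})$. So a nontrivial character is
nontrivial on $a_i$ for at least $\delta D$ indices $i$. Decomposing $\pi$
into characters of $A$, and then of $B$, we get
\begin{equation}\label{dist}
\frac1D\sum_iP_i\ge\delta P_A,\qquad \frac1D\sum_iQ_i\ge\delta P_B .
\end{equation}

Fix $\xi\in\mathcal H^L$ and set $u=P_A\xi$, $v=P_B\xi$. By (\ref{rel}), the
projections $\pi(s_i)P_A\pi(s_i)^{-1}$ and $P_B$ commute. Both dominate $Q_i$,
and hence so does their product. As $\xi$ is $L$-invariant, it follows that
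$$
\langle\pi(s_i)u,v\rangle=\langle P_B\,\pi(s_i)P_A\pi(s_i)^{-1}\xi,\xi\rangle
\ge\langle Q_i\xi,\xi\rangle=\langle P_i\xi,\xi\rangle .
$$
Averaging over $i$ and applying both parts of (\ref{dist}), we obtain
\begin{equation}\label{low}
\langle Tu,v\rangle\ge\delta\max\{\|u\|^2,\|v\|^2\}\ge\delta\|u\|\|v\| .
\end{equation}
On the other hand, $\|T-E\|\le\delta/2$ gives
$$\langle Tu,v\rangle\le\Big(\|Eu\|+\frac\delta2\|u\|\Big)\|v\| .$$
If $u\ne0$, then $v\ne0$ by the first inequality in (\ref{low}), and we may
divide by $\|v\|$. Thus in all cases
\begin{equation}\label{key}
\|Eu\|\ge\frac\delta2\|u\| .
\end{equation}

Let $\Delta$ be the restriction of $EP_A$ to $\mathcal H^L$. It is a positive
operator with $\Delta\xi=Eu$ and $\langle\Delta\xi,\xi\rangle=\|u\|^2$. Since
$\xi$ was arbitrary, (\ref{key}) says that
$\Delta^2\ge\frac{\delta^2}4\Delta$. Therefore the spectrum of $\Delta$ lies
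in $\{0\}\cup[\delta^2/4,1]$. A vector in the kernel of $\Delta$ is fixed by
$L$ and $A$, which generate $\Gamma$, so this kernel is trivial. Hence
$\Delta\ge\delta^2/4$, that is,
\begin{equation}\label{angle}
\|P_A\xi\|\ge\frac\delta2\|\xi\|\qquad\text{for all }\xi\in\mathcal H^L .
\end{equation}

Now let $\eta=\delta/9$. Suppose that a unit vector $\zeta$ is moved by at
most $\eta$ by every $s_i$ and by every element of $A$. From the identity
$$\zeta-E\zeta=(\zeta-T\zeta)+(T-E)(\zeta-E\zeta)$$
and $\|T-E\|\le1/2$, we get $\|\zeta-E\zeta\|\le2\eta$. Also
$\|P_A\zeta\|\le\eta$. Applying (\ref{angle}) to $E\zeta$ yields
$$
\frac{7\delta}{18}\le\frac\delta2(1-2\eta)\le\|P_AE\zeta\|\le3\eta
=\frac{6\delta}{18},
$$
a contradiction. So $\pi$ has no almost invariant vectors, and $\Gamma$ has
property (T).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lack}]
Apply Theorem \ref{main1} with $L=\SL$ and $\gamma=1/2$. Let $L_n$ be the
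principal congruence subgroup of level $p^n$, and let $\Gamma_n$ be its
preimage under $\Gamma\to M\rtimes L\to L$. Then $\Gamma_1/\Gamma_n$ is a
$p$-group and $\Gamma_n$ maps onto $M\rtimes L_n$. By Lemmas \ref{semi} and
\ref{count},
$$d_p(\Gamma_n)\ge\dim M_{L_n}\ge\frac D2\,[\Gamma:\Gamma_n].\qedhere$$
\end{proof}

\begin{cor}[Ershov \cite{E08,E11}]\label{ersh}
For every prime $p$, there is an infinite residually finite $p$-group with
property (T).
\end{cor}

\begin{proof}
Let $\Gamma$ and $\Gamma_n$ be as in Corollary \ref{lack}, and let
$m=[\Gamma:\Gamma_n]$. Then $d=d_p(\Gamma_n)\ge cm$ for some fixed $c>0$. If
$\Gamma$ has a presentation with $r_0$ relators, the Reidemeister--Schreier
presentation of $\Gamma_n$ has $r_0m$ relators and at least $d$ generators.
For large $n$ we have $r_0m<d^2/4$, so Theorem \ref{wilson} applies to the
Kazhdan group $\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
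We may assume that $\e<1$. Fix a prime $q\ne p$ and an infinite residually
finite $q$-group $L$ with property (T). Apply Theorem \ref{main1} with
$\gamma=\e/4$ and $D$ so large that
\begin{equation}\label{large}
(1-2\gamma)D-1\ge(1-\e)(D+d(L)).
\end{equation}

Enumerate the finite index normal subgroups of $L$ as $N_1,N_2,\ldots$. By
Theorem \ref{zel}, each $N_n$ contains a finite cyclic subgroup $C_n$ with
$|C_n|\ge2^n/\gamma$. For $j\le\infty$, let $M^{(j)}$ be the quotient of $M$
by the relations
$$\sigma_{C_n}e_i=0\qquad(1\le i\le D,\ \ n\le j).$$
Put $G=M^{(\infty)}\rtimes L$. This is a torsion group with
$d(G)\le D+d(L)$. It has property (T) because it is a quotient of
$M\rtimes L$.

A homomorphism from $G$ to a finite group kills some $N_n$, and hence $C_n$.
By the relation $\sigma_{C_n}e_i=0$, it then kills $|C_n|e_i$. Since $|C_n|$
is prime to $p$, it kills every $e_i$. Thus $G$ and $L$ have the same infinite
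profinite completion. Moreover, every finite index subgroup of $G$ has the
form $H=M^{(\infty)}\rtimes K$, where $[L:K]=[G:H]$.

Fix such an $H$ and let $\ell=d(H)$. By Lemma \ref{semi}, there is an
$\F[K]$-submodule $M'\le M$ with $\ell$ generators that maps onto
$M^{(\infty)}$. The module $M/M'$ is therefore the increasing union of the
images of the kernels of the maps $M\to M^{(j)}$, $j<\infty$. It is finitely
generated over $\F[K]$, so it equals one of these images. Hence
$d_K(M^{(j)})\le\ell$ for some finite $j$.

As $L$ is residually finite, it has a finite index normal subgroup $N\le K$
meeting $C_1,\ldots,C_j$ trivially. Lemmas \ref{semi} and \ref{count} give
$$
\ell\,[K:N]\ge\dim M^{(j)}_N\ge\Big(D-\gamma D-D\sum_{n\ge1}2^{-n}\gamma\Big)
[L:N]=(1-2\gamma)D\,[L:N].
$$
Thus $d(H)\ge(1-2\gamma)D\,[G:H]$. Consequently $\rg(G)\ge(1-2\gamma)D-1$, and
(\ref{large}) completes the proof.
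\end{proof}

\begin{proof}[Proof of Theorem \ref{fp}]
Let $p$ be odd. Take $R$ and a homomorphism from $R$ to a skew field
$\mathcal D$ as in Lemma \ref{ring}. By Theorem \ref{st}, the group
$L=\SL\times\St$ is finitely presented and has property (T). The matrix $-1$
of size $4$ is a product of elementary matrices over $\F$, so it is the image
of some $z\in\St$.

Apply Theorem \ref{main1} with $\gamma=1/2$ and $D\ge4$. Let $G$ be the
quotient of $\Gamma$ by the relations $za_iz^{-1}=a_i^{-1}$, and let
$\overline M$ be the quotient of $M$ by the relations $ze_i=-e_i$, where
$1\le i\le D$. Then $G$ is a finitely presented Kazhdan group that maps onto
$\overline M\rtimes L$.

In a finite quotient of $G$, the group $\St$ dies. Hence $a_i^2=a_i^p=1$ there,
and so $a_i=1$. Thus the natural epimorphism $G\to\SL$ induces an isomorphism
of profinite completions. Every subgroup $H\le G$ of finite index $m$ is
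therefore the preimage of a subgroup $K_0\le\SL$ of index $m$. Put
$K=K_0\times\St$. Then $H$ maps onto $\overline M\rtimes K$, and
$d(H)\ge d_K(\overline M)$ by Lemma \ref{semi}.

Let $W=\mathcal D^4$ be the left $\mathcal D$-space of row vectors. We make it
a right $\F[K]$-module by letting $K_0$ act trivially and $\St$ act through
elementary matrices. The induced module $U=W\otimes_{\F[K]}\F[L]$ has
dimension $4m$ over $\mathcal D$. Since $z$ commutes with $\SL$, it acts on
$U$ as $-1$. We estimate in two ways the dimension of
$$U\otimes_{\F[L]}\overline M\cong W\otimes_{\F[K]}\overline M .$$
The right side has dimension at most $4\,d_K(\overline M)$. The left side is
the quotient of $U^D$ by the images of $\mathcal D$-linear maps $U\to U^D$,
one for each defining relation of $\overline M$. The maps corresponding to
$ze_i=-e_i$ are zero, and there are at most $D/2$ others. So the left side has
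dimension at least $4m\cdot D/2$.

Hence $d(H)\ge mD/2$, and $\rg(G)\ge D/2-1>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
The existence of a hyperbolic group that is not residually finite \cite{OAI1}
implies that of a non-elementary hyperbolic group without nontrivial finite
quotients \cite{KW,Ol}. Any two non-elementary hyperbolic groups have a common
non-elementary hyperbolic quotient \cite{AMO}. So there is a non-elementary
hyperbolic Kazhdan group $H_0$ without nontrivial finite quotients.

Let $G$ be the group from Theorem \ref{fp}. By the Rips construction of
Belegradek and Osin \cite{BO}, there is an exact sequence
$1\to N\to\widetilde G\to G\to1$ in which $\widetilde G$ is hyperbolic and $N$
is a quotient of $H_0$. The group $\widetilde G$ has property (T) because $N$
and $G$ do. Every finite index subgroup of $\widetilde G$ contains $N$, so it
maps onto a subgroup of the same index in $G$. Thus $\widetilde G$ and $G$
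have the same profinite completion, and $\rg(\widetilde G)\ge\rg(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rf}]
We may assume that $\e<1$. Let $L$ be the $p$-group from Corollary \ref{ersh}.
It has a chain of finite index normal subgroups with trivial intersection.
Chief factors of finite $p$-groups have order $p$, so we can refine it to a
chain $L=L_0>L_1>\ldots$ of normal subgroups with $[L:L_n]=p^n$. Apply
Theorem \ref{main1} with $\gamma=\e/2$ and $D$ so large that
$$c:=(1-\gamma)D\ge(1-\e)(D+d(L)).$$
Each $I_{L_n}M$ is an $\F[L]$-submodule of finite index in $M$. Set
$$
V=M\Big/\bigcap_nI_{L_n}M,\qquad G=V\rtimes L,\qquad G_n=V\rtimes L_n .
$$
Then $G$ is a $p$-group with property (T), and $d(G)\le D+d(L)$. The finite
quotients $V_{L_n}\rtimes(L/L_n)$ separate its elements, so it is residually
finite. Finally, $V_{L_n}=M_{L_n}$. By Lemmas \ref{semi} and \ref{count},
\begin{equation}\label{lin}
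d_p(G_n)\ge\dim V_{L_n}\ge c\,p^n\ge(1-\e)\,d(G)\,[G:G_n].
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
We keep the notation of the previous proof.

(a) Given $m\ge p$, choose $n$ with $p^{n+1}\le m<p^{n+2}$. By (\ref{lin}),
the group $G_n$ has at least $p^{cp^n-1}$ subgroups of index $p$. Hence
$s_m(G)\ge p^{cm/p^2-1}$.

For the upper bound, recall that all finite quotients of $G$ are $p$-groups.
So every finite index subgroup is reached from $G$ by repeatedly passing to a
normal subgroup of index $p$. A subgroup of index $p^j$ is generated by
$d(G)p^j$ elements, and thus has at most $p^{d(G)p^j}$ normal subgroups of
index $p$. It follows that $G$ has at most $p^{d(G)p^n}$ subgroups of index
$p^n$, which gives the upper bound.

(b) Let $J_n=I_{L_n}V$. For $k\ge n$, the subg group $H_{n,k}=J_n\rtimes L_k$ is
the kernel of the map $G\to V_{L_n}\rtimes(L/L_k)$. It is normal of index
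$|V_{L_n}|\,p^k$. Taking $L_k$-coinvariants in
$0\to J_n\to V\to V_{L_n}\to0$ and using (\ref{lin}), we get
$$
d_p(H_{n,k})\ge\dim(J_n)_{L_k}\ge c\,p^k-\dim V_{L_n}.
$$
For fixed $n$ and all large $k$, we therefore have
$$
\frac{d_p(H_{n,k})}{[G:H_{n,k}]}\ge\frac c{2|V_{L_n}|}
\ge\frac1{\omega([G:H_{n,k}])}.
$$
Choose such values $k_1<k_2<\ldots$ and put $H_n=H_{n,k_n}$. These subgroups
form a chain. Their intersection is trivial because $\bigcap_nJ_n=0$ and
$\bigcap_kL_k=1$.
\end{proof}

\end{document}
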